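\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eu}{\mathbf e}

\begin{document}

\title[Graph manifolds and fractional monodromy]{Parallel transport along graph manifolds and fractional monodromy without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martynchuk and Efstathiou computed fractional monodromy for integrable systems with two degrees of freedom and a global circle action, and expressed it through the fixed points of the action. We remove both assumptions. In any number $n$ of degrees of freedom, we determine the parallel transport of integer cycles along every transverse path that meets finitely many compact singular orbits, degenerate or not, and no other singular points. For systems with an $(n-1)$-torus action we obtain a closed formula and localize it at singular orbits. For systems with connected fibers we show that fractional monodromy is the holonomy of a flat rational connection. In general no localization is possible: every matrix in $\SL(n,\Q)$ is the fractional monodromy around a disk over which all singularities are hyperbolic of corank one.
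\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Hamiltonian system on a symplectic manifold $(M,\omega)$ of dimension $2n$ is \emph{Liouville integrable} if its Hamiltonian is one of $n$ Poisson commuting functions that are independent almost everywhere. Throughout the paper $n\ge2$, and these functions form a proper smooth map
\[
F\colon M\to R
\]
to an open set $R\subset\R^n$. By the Arnol'd--Liouville theorem \cite{Arnold}, the components of the regular fibers are $n$-tori with action-angle coordinates nearby. Following the first homology of these tori around a loop of regular values gives Duistermaat's \emph{monodromy} \cite{Duistermaat}, an integer matrix that obstructs global action coordinates.

Nekhoroshev, Sadovski\'i and Zhilinski\'i \cite{NSZ} discovered that a loop crossing critical values can still carry an invariant, called \emph{fractional monodromy}. Only some cycles can be taken around such a loop, and the resulting matrix is rational. The homological description of this process is due to Giacobbe \cite{Giacobbe}, Efstathiou and Broer \cite{EB}, and Tonkonog \cite{Tonkonog}. We use it in the following form.

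Call a smooth immersed path $\gamma\colon[0,1]\to R$ \emph{admissible} if it is transverse to $F$ and the fiber over each endpoint is a single regular torus. Then
\begin{equation}\label{X}
X=\{(x,t)\in M\times[0,1] : F(x)=\gamma(t)\}
\end{equation}
is a compact oriented $(n+1)$-manifold bounded by two tori $X_0$ and $X_1$. Homology has integer coefficients unless we indicate otherwise.

\begin{definition}[\cite{EB,ME}]
A class $\alpha_1\in H_1(X_1)$ is a \emph{parallel transport} of $\alpha_0\in H_1(X_0)$ along $X$ if $(\alpha_0,-\alpha_1)\in\partial_*H_2(X,\partial X)$, that is, if $\alpha_0$ and $\alpha_1$ are homologous in $X$. The classes $\alpha_0$ that have a parallel transport form a subgroup $H_1^0\subset H_1(X_0)$.
\end{definition}

After a series of computations for resonant oscillators \cite{NSZ,Nekhoroshev,Sugny,SD,EB}, Martynchuk and Efstathiou proved the following general result.

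\begin{theorem}[\cite{ME}]\label{thm/ME}
Let $n=2$ and let $F$ be invariant under an effective circle action. Let $\gamma$ be a simple loop, based at a regular value with connected fiber, such that $E=F^{-1}(\gamma)$ is a closed connected oriented manifold containing no fixed point. Let $(a,b)$ be a suitably oriented basis of $H_1(X_0)$ with $b$ an orbit, and let $N$ be the least common multiple of the orders of the isotropy groups in $E$. Then $H_1^0$ is generated by $Na$ and $b$, and the transport is
\[
b\mapsto b,\qquad Na\mapsto Na+Ne(E)\,b,
\]
where $e(E)$ is the Euler number. If $\gamma$ bounds a region over which there are finitely many fixed points, with weights $(m_k,-l_k)$, then $e(E)=\sum_k 1/(m_kl_k)$.
\end{theorem}

To our knowledge this has remained the most general computation of fractional monodromy; see the survey \cite{MBE} and its recent use in \cite{EHS}. For $n>2$, a counterpart is known for standard monodromy in the presence of an $(n-1)$-torus action \cite{EM}.

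Theorem~\ref{thm/ME} raises two questions. What is the parallel transport for arbitrary $n$ and without any symmetry? And is it still produced by the singular points of corank at least two inside the loop? We answer them by proving the following results, valid for all $n\ge2$.

(i) If the parallel transport along an admissible path is unique, it is the restriction of a matrix in $\SL(n,\Q)$ to a subgroup of finite index (Theorem~\ref{thm/dichotomy}). Every algebraically possible pair of a matrix and a subgroup occurs (Theorem~\ref{thm/pairs}).

(ii) If the singular points over the path form finitely many compact orbits, then $X$ is a graph manifold (Theorem~\ref{thm/tame}). The parallel transport along a graph manifold is the solution set of an explicit system of linear equations over $\Z$ (Theorem~\ref{thm/main}). For $n=2$ this yields an existence criterion and a determinant formula (Theorem~\ref{thm/det}).

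(iii) Both parts of Theorem~\ref{thm/ME} extend to systems with an $(n-1)$-torus action and arbitrary finite isotropy (Theorem~\ref{thm/torus}).

(iv) If the fibers are connected, the transport along the paths in (ii) is always unique, and it is the holonomy of a flat connection (Theorem~\ref{thm/flat}). No symmetry is needed.

(v) In general the answer to the second question is negative. Every matrix in $\SL(n,\Q)$ is the fractional monodromy along the boundary of a disk, in a system whose only singularities are non-degenerate hyperbolic orbits of corank one (Theorem~\ref{thm/disk}).

\subsection{A system with three walls}\label{sec/walls}
We begin with the example behind (v), which also illustrates the method. Consider on $T^*S^1\times\C$ the momentum $J$ of the first factor and the function $H=|z^2-1|^2$. The line $H=1$ is a \emph{wall} of critical values, which comes from the hyperbolic periodic orbits $z=0$. The fiber is one torus for $H>1$ and a pair of tori $T',T''$ for $0<H<1$.

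These three tori have homology bases $(a,b)$, $(a',b')$ and $(a'',b'')$. In each, the first cycle is a level curve of $H$, oriented by its flow, and the second is an orbit of $J$. The preimage of a short segment across the wall is the product of a circle and a pair of pants. In this product
\begin{equation}\label{pants}
\begin{gathered}
da+yb=(d'a'+y'b')+(d''a''+y''b'')\\
\text{if and only if}\quad d=d'=d''\ \text{ and }\ y=y'+y''.
\end{gathered}
\end{equation}

Let $R$ be a thin planar neighborhood of the letter Y. Put one such wall across each leg, with the two-torus side facing the center. Lemma~\ref{lem/glue} below allows us to join the three models by two families $T',T''$ of regular tori, with any orientation preserving identifications of their homology. On $T''$ we let the three bases $(a'',b'')$ agree. We identify $H_1(T')$ with $\Z^2$ so that the intersection form, normalized by $a'\cdot b'=1$, is the determinant, and so that the classes $b'$ of the three walls are
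\[
b_1=(1,0),\qquad b_2=(0,1),\qquad b_3=(-k,-1).
\]
Here $k\ne0$ is an integer. The resulting system has no equilibria.

Let $\gamma$ bound a slightly smaller Y-shaped disk. It starts beyond wall 1 and visits legs 2 and 3 in this order.

\begin{theorem}\label{thm/walls}
The parallel transport along $\gamma$ is unique. The class $da+yb$ lies in $H_1^0$ if and only if $k$ divides $2d$, and then
\[
da+yb\mapsto da+(y+d\kappa_k)\,b,\qquad \kappa_k=-\frac{(k+2)^2}{k}.
\]
\end{theorem}

\begin{proof}
By the Mayer--Vietoris sequence, we can follow the class one crossing at a time, using \eqref{pants}. At wall 1 it splits into a pair $(\alpha',\alpha'')$ with $\alpha'\cdot b_1=\alpha''\cdot b''=d$. The pair can cross wall $i$ exactly when $\alpha'\cdot b_i=d$. On its return it may be replaced by $(\alpha'+c_ib_i,\alpha''-c_ib'')$ for any $c_i\in\Z$.

Between two consecutive walls, $\alpha'$ is therefore subject to two independent equations. Its three successive values are
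\[
d\,(1,-1),\qquad d\,(1,2/k),\qquad d\,(-k-1,-1).
\]
They are integral if and only if $k\mid 2d$, and they force $c_2=c_3=d(k+2)/k$. In total, $\alpha'$ changes by $-d(k+2)b_1$ and $\alpha''$ changes by $-(c_2+c_3)b''$. The last crossing of wall 1 adds these two coefficients, and their sum is $d\kappa_k$.
\end{proof}

For $k=-1$ we obtain the monodromy of a focus-focus point. For $k=-3$ we obtain the subgroup and the matrix of the $1{:}(-3)$ resonance. The idea of splitting a cycle between two tori also appears in the study of bidromy \cite{ES}. What matters here is that the circle actions of the three walls disagree on $T'$.

\subsection{Organization of the paper}
Section~\ref{sec/top} contains the topological results, and Section~\ref{sec/int} applies them to integrable systems. Section~\ref{sec/ex} treats resonant systems and constructs the examples for (i) and (v). Theorems~\ref{thm/main} and~\ref{thm/tame} are proved in Section~\ref{sec/proofs}. Section~\ref{sec/disc} is a short discussion.

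\section{Parallel transport along graph manifolds}\label{sec/top}

In this section $X$ is a compact oriented $(n+1)$-manifold whose boundary consists of two $n$-tori $X_0$ and $X_1$. We orient them so that $[X_0]=[X_1]$ in $H_n(X)$.

\subsection{Uniqueness implies existence}

\begin{lemma}\label{lem/cup}
Let $i_0,i_1$ be maps from two oriented $n$-tori to a space $S$ that send the fundamental classes to the same element of $H_n(S)$. Suppose that one of them is injective on $H_1(\,\cdot\,;\Q)$. Then both are, their images in $H_1(S;\Q)$ coincide, and $i_{1*}^{-1}i_{0*}$ has determinant $1$ in positive integer bases.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n$ and $c_1',\dots,c_n'$ be the images in $H_1(S;\Q)$ of positive bases of the two tori. Take $\phi_1,\dots,\phi_n\in H^1(S;\Q)$. Evaluating $\phi_1\cup\dots\cup\phi_n$ on the two fundamental classes gives $\det(\phi_i(c_j))=\det(\phi_i(c_j'))$. Hence
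\[
c_1\wedge\dots\wedge c_n=c_1'\wedge\dots\wedge c_n'.
\]
This $n$-vector is nonzero by assumption. So the two tuples are bases of the same subspace, related by a matrix of determinant $1$.
\end{proof}

\begin{theorem}\label{thm/dichotomy}
The parallel transport along $X$ is unique if and only if $H_1(X_0)\to H_1(X)$ is injective. In that case $H_1^0$ has finite index in $H_1(X_0)$, and the transport is the restriction of a linear map
\[
A\colon H_1(X_0;\Q)\to H_1(X_1;\Q),\qquad \det A=1.
\]
\end{theorem}

\begin{proof}
Uniqueness means that $H_1(X_1)\to H_1(X)$ is injective. The homology of a torus is torsion free, so injectivity over $\Z$ and over $\Q$ are equivalent. Lemma~\ref{lem/cup} now gives the equivalence and the map $A$. If $\alpha_0$ and $A\alpha_0$ are both integral, their difference is a torsion element of $H_1(X)$. Thus every class in $H_1(X_0)$ has a nonzero multiple in $H_1^0$.
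\end{proof}

\subsection{Seifert fibrations and graph manifolds}\label{sec/seifert}
Let $\T=\mathfrak t/\Lambda$ be an oriented torus of dimension $n-1$. By a \emph{Seifert manifold} we mean a compact connected oriented $(n+1)$-manifold $Y$ with an effective smooth action of $\T$ whose isotropy groups are finite.

By the slice theorem \cite{Audin}, each isotropy group acts faithfully by rotations on a $2$-dimensional slice. The action is therefore free outside finitely many interior \emph{exceptional orbits}, whose isotropy groups are cyclic. Let $N$ be the least common multiple of their orders, with $N=1$ if there are none. The quotient $B=Y/\T$ is a surface. We orient it so that the base followed by the fiber gives the orientation of $Y$.

The components $T_h$ of $\partial Y$ are $n$-tori, which we call the \emph{sides} of $Y$. In each side choose a section $a_h$ over the corresponding boundary circle of $B$, with the boundary orientation. Then $H_1(T_h)=\Z a_h\oplus\Lambda$. Choose also a connection form $\theta\in\Omega^1(Y;\mathfrak t)$ that vanishes on the curves $a_h$. Let $\theta^i$ be its components in a positive basis of $\Lambda$.

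\begin{definition}
The \emph{Euler vector} of $Y$ relative to the sections $a_h$ is
\[
\eu(Y)=-\int_B d\theta=-\int_Y d\theta\wedge\theta^1\wedge\dots\wedge\theta^{n-1}\in\mathfrak t.
\]
\end{definition}

By Stokes' theorem it does not depend on $\theta$. Formula \eqref{seifertinv} below expresses it through the Seifert invariants and shows that $N\eu(Y)\in\Lambda$. For closed $Y$ and $n=2$ it is the Euler number.

\begin{definition}
We call $X$ a \emph{graph manifold} if finitely many disjoint interior $n$-tori cut it into Seifert manifolds $Y_v$. The torus actions on different pieces need not be related.
\end{definition}

We write $\Lambda_v$, $N_v$ and $\eu_v$ for the data of $Y_v$, and $h\in v$ when $T_h$ is a side of $Y_v$. Each cutting torus gives two sides, $h$ and $\bar h$. The tori $X_0$ and $X_1$ are sides $h_0\in v_0$ and $h_1\in v_1$. We put $a_0=a_{h_0}$ and $a_1=-a_{h_1}$.

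\subsection{Parallel transport}

\begin{theorem}\label{thm/main}
Let $X$ be a graph manifold. Then $\alpha_1$ is a parallel transport of $\alpha_0$ if and only if there are classes
\[
\alpha_h=d_va_h+y_h\in H_1(T_h),\qquad d_v\in N_v\Z,\quad y_h\in\Lambda_v\quad(h\in v),
\]
such that
\begin{enumerate}[\rm(K1)]
\item $\alpha_{h_0}=\alpha_0$, $\alpha_{h_1}=-\alpha_1$, and $\alpha_h+\alpha_{\bar h}=0$ on every cutting torus;
\item $\sum_{h\in v}y_h+d_v\eu_v=0$ for every piece $Y_v$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec/proofs}.
\end{proof}

The case of a single piece contains the first part of Theorem~\ref{thm/ME}.

\begin{corollary}\label{cor/one}
Let $X$ be connected, with a $\T$-action that is free on $\partial X$. The parallel transport is unique if and only if all isotropy groups are finite. In that case $H_1^0=\Z Na_0\oplus\Lambda$, and
\[
da_0+y\mapsto da_1+y+d\,\eu(X),\qquad d\in N\Z,\ y\in\Lambda.
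\]
\end{corollary}

\begin{proof}
If the isotropy groups are finite, apply Theorem~\ref{thm/main}. Otherwise some circle subgroup fixes a point. Its orbits are then all null-homotopic in $X$, while they are nonzero in $H_1(X_1)$.
\end{proof}

For $n=2$ the equations can be solved on any graph. Let $b_v$ be the positive generator of $\Lambda_v$, and write $\eu_v=e_vb_v$. For an interior side $h\in v$, let $w(h)$ be the piece on the other side, and write
\[
b_{w(h)}=p_ha_h+q_hb_v\quad\text{in }H_1(T_h).
\]
We may assume that all $p_h\ne0$, after inserting pieces $T^2\times[0,1]$ with suitable circle actions. The two sides of a torus have opposite boundary orientations, so $p_{\bar h}=p_h$. Hence the formula
\[
(Qd)_v=e_vd_v+\sum_{h\in v\text{ interior}}\frac{q_hd_v-d_{w(h)}}{p_h}
\]
defines a symmetric matrix $Q$. Matrices of this kind are familiar from the plumbing and splicing of graph manifolds \cite{EN}.

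As long as $Q$ has a null vector $z\neq0$ with $z_{v_0}=z_{v_1}=0$, delete the row and the column of one index $w$ with $z_w\ne0$. For the matrix that remains, let $\Delta$ be the determinant and $C_{ij}$ the cofactor at $(v_i,v_j)$. Let $\Delta'$ be the minor obtained by deleting the rows and columns $v_0$ and $v_1$. We put $\Delta'=0$ if $v_0=v_1$, and empty determinants equal $1$.

\begin{theorem}\label{thm/det}
The parallel transport along a $3$-dimensional graph manifold is unique if and only if $C_{01}\ne0$. In that case its matrix in the bases $(b_{v_0},a_0)$ and $(b_{v_1},a_1)$ is
\[
A=\frac1{C_{01}}\begin{pmatrix}C_{00}&\Delta\\ \Delta'&C_{11}\end{pmatrix}.
\]
\end{theorem}

\begin{proof}
Since we may clear denominators, it suffices to solve (K1) and (K2) over $\Q$. A class on a cutting torus is determined by its intersection numbers with the two orbits. So the condition $\alpha_h+\alpha_{\bar h}=0$ is equivalent to
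\[
y_h=\frac{q_hd_v-d_{w(h)}}{p_h}\,b_v
\]
together with the same equation for $\bar h$. Write $\alpha_i=d_{v_i}a_i+y_ib_{v_i}$ for $i=0,1$. Then (K2) becomes
\begin{equation}\label{network}
Qd=y_1\delta_{v_1}-y_0\delta_{v_0},
\end{equation}
where the $\delta_v$ are the coordinate vectors.

The deletions do not change the possible pairs $(\alpha_0,\alpha_1)$. Indeed, adding a multiple of $z$ makes $d_w=0$. Taking the scalar product of \eqref{network} with $z$ shows that the equation with index $w$ follows from the others.

If $C_{01}=0$, there is $d\ne0$ with $d_{v_0}=0$ and $(Qd)_v=0$ for $v\ne v_1$. It transports $0$ to the class with coordinates $d_{v_1}$ and $(Qd)_{v_1}$. This class is nonzero, because no further deletion is possible.

If $C_{01}\ne0$, then \eqref{network} determines $d$ and $y_1$ from $d_{v_0}$ and $y_0$, and the solution depends continuously on $Q$. By continuity we may assume $\Delta\ne0$. Cramer's rule gives
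\[
\Delta d_{v_0}=C_{01}y_1-C_{00}y_0,\qquad \Delta d_{v_1}=C_{11}y_1-C_{01}y_0 .
\]
Solve for $y_1$ and $d_{v_1}$, and use Jacobi's identity $C_{00}C_{11}-C_{01}^2=\Delta\Delta'$.
\end{proof}

\subsection{The case of equivariant filling}
Let $W$ be a compact oriented $(n+2)$-manifold with a $\T$-action that is effective on each component. Suppose that only finitely many orbits have infinite isotropy, and that they lie in the interior.

Let $\T/G$ be one of these orbits. The identity component $G^0$ acts locally freely on the unit sphere of the slice. So $G^0$ is a circle and the slice is $\R^4$. Let $g$ be the number of components of $G$, and let $u\in\Lambda$ be the primitive vector given by an orientation of $G^0$. Write $\T=G^0\times\T'$ as oriented groups. Orient the slice so that, followed by $\T'$, it gives the orientation of $W$. In positive complex coordinates on the slice, $\exp(su)$ acts by
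\[
(z,w)\mapsto(e^{2\pi i ms}z,\,e^{-2\pi i ls}w)
\]
with $ml\ne0$. The vector $u/(ml)$ does not depend on the orientation of $G^0$.

\begin{theorem}\label{thm/filling}
With the sum taken over the orbits with infinite isotropy,
\[
\eu(\partial W)=\sum_k\frac{u_k}{g_km_kl_k}.
\]
\end{theorem}

\begin{proof}
We use the Stokes argument behind equivariant localization \cite{AB,ME}. Remove invariant tubes around these orbits and choose a connection $\theta$ on the rest. The forms $d\theta^i\wedge d\theta^j$ vanish, since they are horizontal $4$-forms and the horizontal spaces have dimension $3$. Thus $d\theta\wedge\theta^1\wedge\dots\wedge\theta^{n-1}$ is closed, and $\eu(\partial W)$ is the sum of the Euler vectors of the boundaries of the tubes.

Such a boundary is $\T\times_GS^3$. It has the equivariant $g$-fold covering $\T\times_{G^0}S^3=S^3\times\T'$. On the covering, take the product of the invariant form of $\T'$ with the connection
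\[
\theta_0=\frac1{2\pi}\Big(\frac{|z|^2}{m}\,d\arg z-\frac{|w|^2}{l}\,d\arg w\Big).
\]
We have $\int_{S^3}d\theta_0\wedge\theta_0=\int_{D^4}d\theta_0\wedge d\theta_0=-1/(ml)$. So the covering has Euler vector $u/(ml)$, and it remains to divide by $g$.
\end{proof}

\section{Monodromy in integrable systems}\label{sec/int}

\subsection{Background and definitions}
We orient the regular fibers by the Hamiltonian vector fields of $F_1,\dots,F_n$. For an admissible path $\gamma$, the tori $X_0$ and $X_1$ are then homologous in the manifold \eqref{X}. Transversality implies that $F$ has corank at most one over $\gamma$. It also implies that the critical points of the function $t$ on $X$ are exactly the singular points of $F$ over $\gamma$. By the Mayer--Vietoris sequence, the transport along a concatenation of admissible paths is the composition of the transports.

\begin{definition}
Let $\gamma$ be an admissible loop along which the parallel transport is unique. The \emph{fractional monodromy} along $\gamma$ is the automorphism $A$ of $H_1(X_0;\Q)$ given by Theorem~\ref{thm/dichotomy}.
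\end{definition}

This is the rational point of view of \cite{Tonkonog}. The definition in \cite{ME} requires in addition that $A(H_1^0)=H_1^0$. This holds in Theorems~\ref{thm/walls} and~\ref{thm/torus}, but Theorem~\ref{thm/pairs} shows that it can fail.

\begin{definition}
An admissible path is \emph{tame} if the singular points over it form finitely many compact orbits of the Hamiltonian $\R^n$-action.
\end{definition}

Every admissible path that meets only non-degenerate singularities is tame. Tame paths may also meet isolated orbits of arbitrary degeneracy.

\subsection{Applications to integrable systems}

\begin{theorem}\label{thm/tame}
Let $\gamma$ be tame and let $c$ be a critical value of $t\colon X\to[0,1]$. For small $\varepsilon>0$, every component of $t^{-1}[c-\varepsilon,c+\varepsilon]$ is a Seifert manifold. Consequently $X$ is a graph manifold, and the parallel transport along $\gamma$ is given by Theorem~\ref{thm/main} and, for $n=2$, by Theorem~\ref{thm/det}.
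\end{theorem}

\begin{proof}
See Section~\ref{sec/proofs}.
\end{proof}

\begin{remark}
Local torus actions of this kind are known near non-degenerate singularities (Fomenko, see \cite{BF}, and Zung \cite{Zung96}), near degenerate corank one orbits of analytic systems \cite{Zung00}, and near smooth parabolic orbits \cite{KM}; see also \cite{Kud}. Our proof follows the same idea of continuing periods. It needs neither analyticity nor a normal form, because we construct the action on $X$ only. For $n=2$ and non-degenerate singularities, the pieces and their gluing matrices are the data of the Fomenko--Zieschang marked molecule \cite{FZ,BF}. Theorem~\ref{thm/det} computes fractional monodromy from these data.
\end{remark}

With a global torus action, tameness is not needed.

\begin{theorem}\label{thm/torus}
Let $M$ be connected and let $F$ be invariant under an effective action of $\T$. Let $\gamma$ be a smooth admissible loop such that $X$ is connected and $\T$ acts freely on $X_0$. Fractional monodromy along $\gamma$ is defined if and only if all isotropy groups over $\gamma$ are finite.

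In that case, let $E$ be the closed Seifert manifold obtained by identifying $X_0$ with $X_1$. Write $H_1(X_0)=\Z a\oplus\Lambda$, with $a=a_0$ as in Subsection~\ref{sec/seifert}. Then $H_1^0=\Z Na\oplus\Lambda$, and
\[
A|_\Lambda=\mathrm{id},\qquad Aa=a+\eu(E).
\]
Suppose moreover that $\gamma$ bounds a compact oriented surface $U\subset R$ transverse to $F$, and that only finitely many orbits in $F^{-1}(U)$ have infinite isotropy. Then
\[
\eu(E)=\sum_k \frac{u_k}{g_km_kl_k},
\]
where the sum is over these orbits and $F^{-1}(U)$ is oriented so that its boundary is $E$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor/one} with $a_0=a_1=a$. A connection on $E$ that vanishes on $a$ shows that $\eu(X)=\eu(E)$. The manifold $W=F^{-1}(U)$ is cut out transversally by invariant equations. Hence an element of $\T$ acting trivially on a component of $W$ acts trivially on its normal bundle, and therefore on $M$. So Theorem~\ref{thm/filling} applies to $W$.
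\end{proof}

We next replace symmetry by connectedness. Assume that all fibers of $F\colon M\to R$ are non-empty and connected. Call a connected open set $V\subset R$ \emph{good} if the map
\[
H_1(F^{-1}(\eta))\to H_1(F^{-1}(V))
\]
is injective for some regular value $\eta\in V$. Let $R^*$ be the union of all good sets.

\begin{theorem}\label{thm/flat}
The set $R^*$ contains all regular values and all tame paths. The local system $H_1(F^{-1}(\eta);\Q)$ extends from the set of regular values to $R^*$. Along every admissible path in $R^*$, the parallel transport is unique and $A$ is the holonomy of this local system. In particular, fractional monodromy is a representation
\[
\pi_1(R^*,\eta)\to\SL(n,\Q).
\]
\end{theorem}

\begin{proof}
Let $V$ be good. Any two regular values in $V$ are joined by an admissible path in $V$, so their fibers are homologous in $F^{-1}(V)$. By Lemma~\ref{lem/cup}, the rational first homology of every regular fiber over $V$ injects onto one and the same subspace
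\[
\mathcal H(V)\subset H_1(F^{-1}(V);\Q),
\]
and all these fibers induce the same volume element on it. By Sard's theorem, every non-empty connected open $V'\subset V$ contains a regular value. Hence $V'$ is good and $\mathcal H(V')\to\mathcal H(V)$ is an isomorphism. The spaces $\mathcal H(V)$ thus form a local system on $R^*$.

Subdivide an admissible path in $R^*$, at regular values of $t$, into arcs that lie in good sets. Along an arc in $V$ the transport is unique by Theorem~\ref{thm/dichotomy}. It agrees with the identification through $\mathcal H(V)$, because classes that are homologous over the arc are homologous over $V$. Composing the arcs gives the statement on holonomy.

Regular values clearly belong to $R^*$. Let $\gamma(c)$ be a critical value on a tame path. The manifold $Y=t^{-1}[c-\varepsilon,c+\varepsilon]$ is connected and has two boundary tori. By Theorem~\ref{thm/tame} and Corollary~\ref{cor/one}, their first homology injects into $H_1(Y)$.

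Choose coordinates $(J,f)\in\R^{n-1}\times\R$ near $\gamma(c)$ in which $\gamma(t)=(0,t-c)$. For small $\delta$, the map $J\circ F$ is a proper submersion on the preimage of the box $\{|J|<\delta,\ |f|\le\varepsilon\}$ and on its boundary. By Ehresmann's theorem, this preimage is the product of $Y$ and a ball. So the interior of the box is good.
\end{proof}

For example, let $n=2$ and let a disk $U$ meet the complement of $R^*$ in finitely many interior points. Then the monodromy along $\partial U$ is the ordered product of the monodromies around these points. Theorem~\ref{thm/torus} computes a factor whenever a suitable circle action exists near the corresponding fiber. These actions need not be compatible with one another.

\subsection{Sharpness}
The first of the following theorems shows that Theorem~\ref{thm/dichotomy} lists all constraints on a unique transport. The second shows that the connectedness in Theorem~\ref{thm/flat} and the symmetry in Theorem~\ref{thm/torus} cannot be dropped. Both are proved in Section~\ref{sec/ex}.

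\begin{theorem}\label{thm/pairs}
Let $A\in\SL(n,\Q)$, and let $K\subset\Z^n$ be a subgroup of finite index with $AK\subset\Z^n$. There are an integrable system with connected fibers, a tame loop, and a basis of $H_1(X_0)$ in which $H_1^0=K$ and the fractional monodromy is $A$.
\end{theorem}

\begin{theorem}\label{thm/disk}
For every $A\in\SL(n,\Q)$ there are an integrable system $F\colon M\to R$ and an embedded $2$-disk $U\subset F(M)$, transverse to $F$, with the following properties. All singular points of $F$ are non-degenerate, hyperbolic and of corank one. The loop $\partial U$ is tame, and its fractional monodromy is $A$.
\end{theorem}

\section{Examples}\label{sec/ex}

\subsection{Resonant systems}
Let $k_1,\dots,k_n$ be positive integers with greatest common divisor $1$. The torus
\[
\T=\{s\in (S^1)^n: s_1^{k_1}\cdots s_n^{k_n}=1\}
\]
acts on $\C^n$ with a momentum map $J$. Any invariant function $H$ for which $F=(J,H)$ is proper and almost everywhere regular gives a system as in Theorem~\ref{thm/torus}. The lattice of $\T$ is $\Lambda=\{y\in\Z^n:\sum k_iy_i=0\}$.

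Consider an orbit on which exactly two coordinates $z_i$ and $z_j$ vanish. Its isotropy group has $g=\gcd(k_i,k_j)$ components. In the standard basis $\epsilon_1,\dots,\epsilon_n$ we have $u=(k_j\epsilon_i-k_i\epsilon_j)/g$, and the weights are $(k_j/g,-k_i/g)$. If such an orbit lies over $U$, its contribution to the Euler vector is
\[
\pm\Big(\frac{\epsilon_i}{k_i}-\frac{\epsilon_j}{k_j}\Big),
\]
with the sign determined by the orientation of $U$.

For $n=2$ this is the known value $u/(k_1k_2)$. For $(k_1,k_2,k_3)=(2,2,1)$, an orbit with $z_1=z_2=0$ has the focus-focus weights $(1,-1)$, but it contributes $\pm u/2$. This effect of disconnected isotropy does not occur in two degrees of freedom.

\subsection{Prescribing the matrix and the subgroup}

\begin{lemma}\label{lem/glue}
Let an integrable system be given over a neighborhood of finitely many disjoint closed balls in $\R^n$. Take finitely many disjoint embedded arcs that meet the balls transversally and only at their endpoints, which are regular values. For each arc, fix a bijection between the tori over its two endpoints, and orientation preserving isomorphisms between the first homology groups of corresponding tori.

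Then the germ of the system over the balls extends over a neighborhood of the union of the balls and the arcs. The extension is regular over the arcs, and the transport along them is the prescribed one.
\end{lemma}

\begin{proof}
Let $(s,y)\in\R\times\R^{n-1}$ be coordinates on a tube around a slightly prolonged arc $y=0$. For a pair of corresponding tori, take action coordinates $I^0$ and $I^1$ near the two ends that belong to corresponding homology bases. Their Jacobian determinants have the same sign. So there is a smooth path $\Gamma(s)$ of invertible matrices that equals $DI^i(s,0)$ near the end $i$. Put
\[
I(s,y)=\int_0^s\Gamma(\sigma)(1,0)\,d\sigma+\Gamma(s)(0,y).
\]
Near the end $i$, the difference $I^i-I$ is a constant plus a term $O(|y|^2)$. Add these two terms to $I$, each multiplied by a cut-off function of $s$. The result is an immersion of a thinner tube, and it equals $I^i$ up to a constant near the end $i$.

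The product of this tube with $T^n$, with the form $dI\wedge d\varphi$, is a Lagrangian torus bundle. Shrink the neighborhood of the balls so that it meets the tube only near the ends, and glue there by action-angle coordinates. Do this for every pair of tori and every arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/pairs}]
Let $p$ be a prime. On $T^*\T\times\C$ take the momentum map $J$ of $\T$ and the function $H=|z^p-1|^2$. Divide by the free symplectic action of $\Z_p$ that translates $\T$ by an element of order $p$ and rotates $z$ by $2\pi/p$. We use the quotient system over a small ball around $(J,H)=(0,1)$.

Its fibers are connected, since their quotients by $\T$ are circles in the $z^p$-plane. The diameter $J=0$ is tame. Its preimage is a Seifert manifold with one exceptional orbit, of order $p$. By Lemma~\ref{lem/piece} below, its Euler vector has order $p$ modulo $\Lambda$.

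Call two lattices in $\Q^n$ \emph{$p$-neighbors} if their intersection has index $p$ in each. Identify the rational homology of the two ends of the diameter by the transport. By Corollary~\ref{cor/one}, the two integer lattices are then $p$-neighbors, and $H_1^0$ is their intersection.

By the elementary divisor theorem, any two $p$-neighbors have bases $(c_1,\dots,c_n)$ and $(pc_1,c_2/p,c_3,\dots,c_n)$. Since the sign of $c_1$ is at our disposal, every pair of $p$-neighbors is carried to the pair of our model by an orientation preserving linear map.

Let $m=[\Z^n:K]$, and let $\mathcal L$ be the set of lattices that contain $K$ with index $m$. It contains $\Z^n$ and $A^{-1}\Z^n$. If $c_1,\dots,c_n$ is a basis of $K$, it also contains $K+\Z c_1/m$ and $K+\Z c_2/m$, whose intersection is $K$.

We claim that any two lattices $L\ne L'$ in $\mathcal L$ are joined by a chain of neighbors in $\mathcal L$. The intersection $L\cap L'$ has the same index in both. Let $p$ be a prime dividing this index. Choose a sublattice $\tilde L\supset L\cap L'$ of index $p$ in $L$, and an element $x\in L'$ of order $p$ modulo $L\cap L'$. Then $\tilde L+\Z x$ belongs to $\mathcal L$ and is a $p$-neighbor of $L$. Its intersection with $L'$ is strictly larger than $L\cap L'$. The claim follows by induction.

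Hence there is a chain of neighbors $L_0=\Z^n,L_1,\dots,L_r=A^{-1}\Z^n$ with $\bigcap L_i=K$. Place models for the pairs $(L_{i-1},L_i)$ along a circle in $\R^n$. If $r=0$, use one ball of regular tori instead. Join consecutive models by Lemma~\ref{lem/glue}, using the identity of $L_i$, and close the loop by $A\colon L_r\to L_0$. A class goes around the loop exactly when it lies in every $L_i$, and it returns multiplied by $A$.
\end{proof}

\subsection{Monodromy without singular points of higher corank}

\begin{proof}[Proof of Theorem~\ref{thm/disk}]
The system of Subsection~\ref{sec/walls} is obtained from Lemma~\ref{lem/glue} with three balls containing walls and a central ball with two regular tori. Its monodromy is the elementary matrix with off-diagonal entry $\kappa_k$. If the legs 2 and 3 are visited in the opposite order, the entry is $-\kappa_k$. Since
\[
\kappa_{-1}=1,\qquad \kappa_{-4j}=4j-4+1/j\quad(j\ge1),
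\]
the numbers $\kappa_k$ generate the additive group $\Q$.

For $n>2$, multiply the system by $T^*T^{n-2}$. The new cycles are transported trivially. Conjugation by signed permutation matrices in $\SL(n,\Z)$ moves the off-diagonal entry to any position, up to sign. Elementary matrices generate $\SL(n,\Q)$. So $A$ is a product of finitely many $\SL(n,\Z)$-conjugates of the monodromies just constructed.

Take one Y-shaped system for each factor, and one more ball, the \emph{root}, with a single family of regular tori. Arrange them along the plane $\R^2\times0$, so that this plane meets each wall model in its $(J_1,H)$-plane. By Lemma~\ref{lem/glue}, join the root to the outer end of the first leg of each Y by a planar arc that realizes the required conjugation.

The legs and the arcs form a planar tree. Let $U$ be a thin neighborhood of this tree in the plane, with boundary transverse to the walls. The loop $\partial U$, based at the root, runs around the Y-shaped systems one after another. With the right cyclic order of the arcs, its monodromy is $A$. The only singular points are the hyperbolic orbits $z=0$ of the walls.
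\end{proof}

\section{Proofs of Theorems~\ref{thm/main} and~\ref{thm/tame}}\label{sec/proofs}

\subsection{Homology of the pieces}
The following computation is classical for $n=2$; see \cite{Orlik}.

\begin{lemma}\label{lem/piece}
Let $Y$ be a Seifert manifold with boundary. A sum $\sum_h(d_ha_h+y_h)$, with $d_h\in\Z$ and $y_h\in\Lambda$, vanishes in $H_1(Y)$ if and only if all $d_h$ equal one integer $d\in N\Z$ and
\[
\sum_hy_h+d\,\eu(Y)=0 .
\]
Moreover, $N\eu(Y)\in\Lambda$. If there is exactly one exceptional orbit, then $\eu(Y)$ has order $N$ modulo $\Lambda$.
\end{lemma}

\begin{proof}
Take disjoint invariant tubes $V_j$ around the exceptional orbits and around one free interior orbit. Let $r_j$ be the orders of the isotropy groups of these orbits. The complement $Y^\circ$ of the open tubes is a principal $\T$-bundle over a connected surface $B^\circ$. Since $H^2(B^\circ,\partial B)=0$, the sections $a_h$ extend to a global section. Thus $Y^\circ=B^\circ\times\T$.

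Let $q_j$ be the boundary curve of the section on $\partial V_j$, oriented as part of $\partial B^\circ$. The kernel of $H_1(\partial V_j)\to H_1(V_j)$ is generated by the boundary of a slice disk. With a suitable orientation, this is a class
\[
\mu_j=r_jq_j+\beta_j,\qquad\beta_j\in\Lambda .
\]
It is primitive, because $H_1(V_j)$ is torsion free. By the Mayer--Vietoris sequence, the $\mu_j$ generate the kernel of $H_1(Y^\circ)\to H_1(Y)$.

The given sum therefore vanishes in $H_1(Y)$ if and only if there are integers $k_j$ such that
\[
\sum_h(d_ha_h+y_h)+\sum_jk_j(r_jq_j+\beta_j)=0\quad\text{in }H_1(B^\circ)\oplus\Lambda .
\]
The relations between the boundary circles in $H_1(B^\circ)$ are the multiples of $\sum a_h+\sum q_j=0$. So the condition says that all $d_h$ and all $k_jr_j$ equal one integer $d$, and that $\sum y_h+d\sum\beta_j/r_j=0$.

Finally, extend the product connection of $Y^\circ$ to a connection $\theta$ on $Y$. The slice disk covers $V_j/\T$ with degree $r_j$. With the induced orientation, its boundary is $-\mu_j$. Hence $r_j\int_{V_j/\T}d\theta=-\beta_j$, and
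\begin{equation}\label{seifertinv}
\eu(Y)=\sum_j\frac{\beta_j}{r_j}.
\end{equation}
This proves the criterion. Since $\mu_j$ is primitive, $\beta_j/r_j$ has order $r_j$ modulo $\Lambda$, which gives the last two statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/main}]
The decomposition of $X$ gives an exact Mayer--Vietoris sequence
\[
\bigoplus_{\{h,\bar h\}}H_1(T_h)\to\bigoplus_vH_1(Y_v)\to H_1(X).
\]
The first map is the difference of the inclusions of the two sides. So $\alpha_0-\alpha_1$ vanishes in $H_1(X)$ if and only if there are classes $\alpha_h$ that satisfy (K1) and have $\sum_{h\in v}\alpha_h=0$ in each $H_1(Y_v)$. Apply Lemma~\ref{lem/piece} to every piece.
\end{proof}

\subsection{Torus actions over a tame path}
Let $\gamma$ be tame. The function $t$ has finitely many critical values, and away from them $X$ consists of products $T^n\times[0,1]$. So only the first statement of Theorem~\ref{thm/tame} needs a proof.

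Let $Y$ be a component of $t^{-1}[c-\varepsilon,c+\varepsilon]$, where $c$ is the only critical value in this interval. The diffeomorphism type of $Y$ does not change when $\varepsilon$ decreases. Choose coordinates $(J_1,\dots,J_{n-1},f)$ near $\gamma(c)$ in which $\gamma(t)=(0,t-c)$, and regard them as functions on $M$. Their Hamiltonian flows define an action $\Phi$ of $\R^{n-1}\times\R$ on $Y$ that preserves $f$. By transversality, the factor $\R^{n-1}$ acts locally freely.

The set $L=Y\cap\{f=0\}$ is connected, being a nested intersection of compact connected sets. The complement $Y\setminus L$ consists of finitely many \emph{cylinders}, each the product of a Liouville torus and a half-open interval. If $L$ is regular, then $Y\cong T^n\times[0,1]$ and we are done.

Otherwise let $O\subset L$ be a singular orbit. It is an $(n-1)$-torus on which $\R^{n-1}$ acts transitively. Let $D\subset Y$ be a small disk through a point $x\in O$, transverse to the $\R^{n-1}$-orbits. Then $x$ is the only critical point of $f|_D$.

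We use the following fact \cite[\S1]{Prishlyak}. Near an isolated critical point that is not a local extremum, a smooth function on a surface is topologically conjugate to $\operatorname{Re}z^k$ for some $k\ge1$. In this case $L\cap D$ consists, near $x$, of $x$ and $2k$ \emph{half-branches} separated by sectors.

\begin{lemma}\label{lem/elliptic}
If $x$ is a local extremum of $f|_D$, then $Y\cong T^{n-1}\times D^2$.
\end{lemma}

\begin{proof}
The orbit $O$ is open and closed in $L$, so $L=O$. For small $\varepsilon$, the manifold $Y$ lies in a tubular neighborhood of $O$ whose fibers are disks transverse to the $\R^{n-1}$-orbits. On each of them $f$ has one critical point. The set $|f|\le\varepsilon$ in such a fiber is a disk, since a second component or a hole would contain another extremum.

By Ehresmann's theorem, $Y\to O$ is an orientable disk bundle. Its boundary is an $n$-torus, so its Euler class vanishes by the Gysin sequence. Hence the bundle is trivial.
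\end{proof}

From now on we assume that no singular orbit in $L$ is extremal. The components of the regular part of $L$ are $n$-dimensional orbits $P=\R^n/Z_P$ of $\Phi$. Since $L$ is connected, each $P$ contains a half-branch of some singular orbit. Thus there are finitely many of them, and none is compact.

\begin{lemma}\label{lem/rank}
Let $P$ contain a half-branch at $x\in O$. Then $Z_P$ has rank $n-1$, and its real span is complementary to the line of vectors in $\R^n$ that act trivially on $O$ together with all their multiples.
\end{lemma}

\begin{proof}
Subtract a linear combination of the $J_i$ from $f$, so that the Hamiltonian field of $f$ vanishes on $O$. This does not change $f$ on $Y$, and the line in question becomes $0\times\R$.

The field of $f$ commutes with the $\R^{n-1}$-action. It therefore projects along the local $\R^{n-1}$-orbits to a vector field $\nu$ on $D$, whose only zero is $x$. The half-branch $\beta\subset P$ is part of a trajectory of $\nu$, which tends to $x$ in infinite time.

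Let $Z_O\subset\R^{n-1}$ be the stabilizer of $x$, a lattice of rank $n-1$. Each $\tau\in Z_O$ defines a germ of a return map $\rho_\tau$ of $(D,x)$, which preserves $f$ and $\nu$. For $\tau$ in a subgroup of finite index, $\rho_\tau$ preserves the germ of $\beta$. Since it commutes with the flow of $\nu$, it acts on $\beta$ as the time $s$ map of this flow, for some constant $s=s(\tau)$.

The diffeomorphism $\Phi^{(\tau,-s)}$ fixes $x$. It maps each $y\in\beta$ near $x$ into the local $\R^{n-1}$-orbit of $y$. So
\[
\Phi^{(\tau,-s)}(y)=\Phi^{(\sigma(y),0)}(y),\qquad\sigma(y)\to0\ \text{ as }\ y\to x .
\]
Thus $(\tau-\sigma(y),-s)\in Z_P$. As $Z_P$ is closed, $(\tau,-s)\in Z_P$. Hence the projection of $Z_P$ spans $\R^{n-1}$. The rank of $Z_P$ is less than $n$, because $P$ is not compact.
\end{proof}

\begin{lemma}\label{lem/periods}
All the lattices $Z_P$ equal one lattice $Z$. For each $z\in Z$ there is a smooth $\Phi$-invariant map $\hat z\colon Y\to\R^n$ such that $\hat z=z$ on $L$ and $\Phi^{\hat z(y)}(y)=y$ for all $y\in Y$. It depends additively on $z$.
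\end{lemma}

\begin{proof}
Take a short curve $y(f)$, parametrized by $f$, that crosses $L$ at a point of $P$. Let $z\in Z_P$. By the implicit function theorem, the equation $\Phi^{\zeta}(y(f))=y(f)$ has a unique solution $\zeta=z_P(f)$ near $z$ for small $f$. It is smooth in $f$, and $z_P(0)=z$. For $f\ne0$ it is a period of the Liouville torus through $y(f)$.

Suppose that $P$ and $P'$ lie in the closure of the same cylinder $\mathcal C$. Then one half of each of their curves lies in $\mathcal C$. So $z_P(f)$ fixes the points on this half of the curve of $P'$. Letting $f\to0$ gives $z\in Z_{P'}$. By uniqueness, $z_{P'}(f)=z_P(f)$ for small $f$ of the sign taken on $\mathcal C$. In particular, the two functions have the same Taylor series at $0$.

Consecutive half-branches bound a common sector, so their orbits lie in the closure of a common cylinder. Since $L$ is connected, any two orbits $P$ are linked by a chain of such pairs. Therefore all $Z_P$ coincide, and for a given $z$ all the functions $z_P$ have the same Taylor series.

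Every cylinder $\mathcal C$ has some $P$ in its closure. Continue $z_P(f)$ along $\mathcal C$ as a section of the bundle of period lattices. This defines $\hat z$ on $\mathcal C$, independently of the choice of $P$. Put $\hat z=z$ on $L$. The identity $\Phi^{\hat z(y)}(y)=y$ holds off the singular orbits, and on them by continuity. Additivity follows from uniqueness.

It remains to check smoothness along $L$. Fix one of the functions $z_P$. Near $L$, the difference $\hat z-z_P\circ f$ vanishes on $L$, and on each cylinder it is a function of $f$ that is flat at $0$. All its derivatives on $Y\setminus L$ are therefore $O(|f|^k)$ for every $k$. Hence it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/tame}]
The extremal case is Lemma~\ref{lem/elliptic}. In the remaining case, extend $z\mapsto\hat z$ linearly to $Z\otimes\R$ and put
\[
\zeta\cdot y=\Phi^{\hat\zeta(y)}(y).
\]
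By Lemmas~\ref{lem/rank} and~\ref{lem/periods}, this is a smooth action of the $(n-1)$-torus $(Z\otimes\R)/Z$ on $Y$. It is free on the orbits $P$, hence effective. It is locally free on the singular orbits by Lemma~\ref{lem/rank}. It is locally free on the cylinders, because linearly independent periods remain independent under continuation. So $Y$ is a Seifert manifold.
\end{proof}

\section{Discussion}\label{sec/disc}

The two parts of Theorem~\ref{thm/ME} behave differently when its hypotheses are removed. The description of the transport by Euler numbers and isotropy orders survives in every dimension. The global action is replaced by the local actions that a tame path always carries.

The localization at singular points of higher corank holds with a torus action. With connected fibers it is replaced by a product over the obstructions to extending a flat connection. Without these assumptions it fails for every possible matrix, since incompatible local actions already produce all of $\SL(n,\Q)$.

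Two limitations should be noted. First, if a path meets non-isolated singular orbits and there is no torus action, Theorem~\ref{thm/dichotomy} applies, but we give no formula for the transport. Second, the systems in Theorems~\ref{thm/pairs} and~\ref{thm/disk} live on open symplectic manifolds built for the purpose. We do not know which matrices occur for proper integrable systems on $\R^{2n}$.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnol'd, \emph{Mathematical methods of classical mechanics}, 2nd ed., Springer, 1989.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{Audin} M.~Audin, \emph{Torus actions on symplectic manifolds}, Birkh\"auser, 2004.

\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian systems: geometry, topology, classification}, CRC Press, 2004.

\bibitem{Duistermaat} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

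\bibitem{EB} K.~Efstathiou and H.~W. Broer, \emph{Uncovering fractional monodromy}, Comm. Math. Phys. \textbf{324} (2013), 549--588.

\bibitem{EHS} K.~Efstathiou, S.~Hohloch and P.~Santos, \emph{On the affine invariant of simple hypersemitoric systems}, arXiv:2411.17509.

\bibitem{EM} K.~Efstathiou and N.~Martynchuk, \emph{Monodromy of Hamiltonian systems with complexity 1 torus actions}, J. Geom. Phys. \textbf{115} (2017), 104--115.

\bibitem{ES} K.~Efstathiou and D.~Sugny, \emph{Integrable Hamiltonian systems with swallowtails}, J. Phys. A \textbf{43} (2010), 085216.

\bibitem{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Princeton University Press, 1985.

\bibitem{FZ} A.~T. Fomenko and H.~Zieschang, \emph{Topological invariant and a criterion for equivalence of integrable Hamiltonian systems with two degrees of freedom}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 546--575.

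\bibitem{Giacobbe} A.~Giacobbe, \emph{Fractional monodromy: parallel transport of homology cycles}, Differential Geom. Appl. \textbf{26} (2008), 140--150.

\bibitem{Kud} E.~A. Kudryavtseva, \emph{Hidden toric symmetry and structural stability of singularities in integrable systems}, arXiv:2008.01067.

\bibitem{KM} E.~A. Kudryavtseva and N.~N. Martynchuk, \emph{Existence of a smooth Hamiltonian circle action near parabolic orbits and cuspidal tori}, Regul. Chaotic Dyn. \textbf{26} (2021), 732--741.

\bibitem{MBE} N.~Martynchuk, H.~W. Broer and K.~Efstathiou, \emph{Recent advances in the monodromy theory of integrable Hamiltonian systems}, Indag. Math. \textbf{32} (2021), 193--223; arXiv:2001.10998.

\bibitem{ME} N.~Martynchuk and K.~Efstathiou, \emph{Parallel transport along Seifert manifolds and fractional monodromy}, Comm. Math. Phys. \textbf{356} (2017), 427--449; arXiv:1609.07003.

\bibitem{Nekhoroshev} N.~N. Nekhoroshev, \emph{Fractional monodromy in the case of arbitrary resonances}, Sb. Math. \textbf{198} (2007), 383--424.

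\bibitem{NSZ} N.~N. Nekhoroshev, D.~A. Sadovski\'i and B.~I. Zhilinski\'i, \emph{Fractional Hamiltonian monodromy}, Ann. Henri Poincar\'e \textbf{7} (2006), 1099--1211.

\bibitem{Orlik} P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Math., vol.~291, Springer, 1972.

\bibitem{Prishlyak} A.~O. Prishlyak, \emph{Topological equivalence of smooth functions with isolated critical points on a closed surface}, Topology Appl. \textbf{119} (2002), 257--267; arXiv:math/9912004.

\bibitem{SD} S.~Schmidt and H.~R. Dullin, \emph{Dynamics near the $p:-q$ resonance}, Physica D \textbf{239} (2010), 1884--1891.

\bibitem{Sugny} D.~Sugny, P.~Marde\v si\'c, M.~Pelletier, A.~Jebrane and H.~R. Jauslin, \emph{Fractional Hamiltonian monodromy from a Gauss--Manin monodromy}, J. Math. Phys. \textbf{49} (2008), 042701.

\bibitem{Tonkonog} D.~I. Tonkonog, \emph{A simple proof of the geometric fractional monodromy theorem}, Moscow Univ. Math. Bull. \textbf{68} (2013), 118--121.

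\bibitem{Zung96} N.~T. Zung, \emph{Symplectic topology of integrable Hamiltonian systems, I: Arnold--Liouville with singularities}, Compositio Math. \textbf{101} (1996), 179--215.

\bibitem{Zung00} N.~T. Zung, \emph{A note on degenerate corank-one singularities of integrable Hamiltonian systems}, Comment. Math. Helv. \textbf{75} (2000), 271--283.

\end{thebibliography}

\end{document}
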